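\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\op}[1]{\textnormal{\textsc{#1}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}

\title{Computing the Karp--Sipser kernel in $O(m\log\log n)$ time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karp and Sipser gave two reduction rules for maximum matching. One removes a vertex of degree one together with its neighbor. The other removes a vertex of degree two and merges its neighbors. The best known bound for applying the rules exhaustively is $O(\min\{m\log n,n^2\})$, and it has been open whether linear time suffices. We give an algorithm that takes $O(m+n\log(2+m/n)\log\log n)$ expected time on every graph. This is linear whenever the average degree is at least $\log\log n\cdot\log\log\log n$. For sparser graphs it is within a factor $O(\log\log n)$ of linear, and we leave that factor open. The main tool is a union--find structure that reports a given pair of elements at the moment they are united, in $O(\log\log n)$ amortized time.
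\end{abstract}

\section{Introduction}
A matching in a graph $G$ with $n$ vertices and $m$ edges is a set of pairwise disjoint edges. We write $\nu(G)$ for the largest size of a matching. The classical algorithm of Micali and Vazirani \cite{MV} finds a maximum matching in $O(m\sqrt n)$ time, and a recent preprint \cite{OAI} gives a randomized algorithm with running time $(n+m)^{1+o(1)}$. Exact algorithms are commonly preceded by the following reductions of Karp and Sipser \cite{KS}; see \cite{KLPU,KKNNZ,MNN}.
\begin{itemize}
\item[]\textbf{Rule 0.} Delete a vertex of degree 0.
\item[]\textbf{Rule 1.} Delete a vertex of degree 1 and its neighbor.
\item[]\textbf{Rule 2.} Delete a vertex of degree 2 and merge its two neighbors.
\end{itemize}
The graph is kept simple, so the degree of a vertex is always its number of distinct neighbors. Rule 0 preserves $\nu$, and Rules 1 and 2 lower it by exactly one. A graph obtained by applying the rules until none applies is a \emph{Karp--Sipser kernel} of $G$.

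In this paper we study the time needed to compute a kernel. The difficulty is that merging two vertices lowers the degree of each of their common neighbors, and common neighbors are expensive to find. Kaya, Langguth, Panagiotas and U\c{c}ar \cite{KLPU}, working with bipartite graphs, obtained $O(m\log n)$ expected time with hash tables and $O(m\log^2n)$ time with search trees. Wu, Gan, Pang, Huang and Ran \cite{WGPHR} obtained $O(\min\{m\log n,n^2\})$ time for bipartite graphs without either. In general graphs the bound $O(m\log n)$ follows by always inserting the smaller neighborhood into the larger. This method is described by Holm et al.\ \cite{HIKLRS}, who also show that contractions in planar graphs can be processed in linear time. Bartha and Kr\'esz \cite{BK1,BK2} gave linear and almost linear time algorithms for a weaker form of the rules, in which parallel edges are kept and count towards the degree. In that form a vertex joined to two neighbors by three edges is not reduced. A linear time algorithm for Rules 0--2 together is not known; see \cite[Section 2.1]{KKNNZ}.

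Our main result is the following.

\begin{thm}\label{main}
A Karp--Sipser kernel $K$ of any graph $G$ can be computed in
\[
O\big(m+n\log(2+m/n)\log\log n\big)
\]
expected time and $O(n+m)$ space. Any maximum matching of $K$ can then be turned into a maximum matching of $G$ in $O(n+m)$ time.

For every fixed $\varepsilon>0$ there is also a deterministic algorithm that takes $O((n+m)\log\log n)$ time and uses $O(m+n^{1+\varepsilon})$ words of uninitialized memory.
\end{thm}

The input is arbitrary, and the expectation is over the random choices of the algorithm. These choices affect the running time but not the kernel.

\begin{cor}\label{linear}
A Karp--Sipser kernel can be computed in $O(n+m\log\log n)$ expected time. If $m=\Omega(n\log\log n\cdot\log\log\log n)$ then it can be computed in $O(m)$ expected time.
\end{cor}
\begin{proof}
Put $D=m/n$ and $\lambda=\log\log n$. For the first statement we remove the isolated vertices in $O(n)$ time, so we may assume $D\ge1/2$. Then $n\log(2+D)=O(m)$. For the second, the function $D/\log(2+D)$ is increasing, and it is $\Omega(\lambda)$ when $D$ is a constant multiple of $\lambda\log\lambda$. Hence $n\lambda\log(2+D)=O(m)$.
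\end{proof}

The earlier bounds for Rules 0--2 are linear only when $m=\Theta(n^2)$. Corollary \ref{linear} answers the linear time question for all graphs of average degree at least $\log\log n\cdot\log\log\log n$. We do not prove a linear bound for sparser graphs.

The method also applies to the standard low-degree reductions for vertex cover \cite{CKJ}. These are Rules 0--2 with one change: if the two neighbors in Rule 2 are adjacent then both are deleted instead of being merged. The merge is known there as \emph{folding}. A linear time algorithm is known for folding restricted to paths of degree two vertices \cite{CLZ}, but it does not cover the general rule \cite{HSS}.

\begin{thm}\label{cover}
The vertex cover reductions for vertices of degree at most two, including folding, can be applied exhaustively in $O((n+m)\log\log n)$ expected time and $O(n+m)$ space.
\end{thm}

Throughout, $G$ is a simple graph on $[n]=\{1,\dots,n\}$ with $n\ge4$, given by adjacency lists. Logarithms are to base 2. We work on a word RAM with words of $\Theta(\log n)$ bits.

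\section{Structure of the proof}
Our algorithm never computes the common neighbors of two merged vertices, and it never knows the exact degree of a vertex that has three or more neighbors. Each vertex instead holds three edges that lead to distinct neighbors. Nothing has to be done at the vertex until it, or one of those three neighbors, is deleted, or it is merged, or two of those three neighbors are merged with each other. This use of a few witnesses is modeled on the watched literals of satisfiability solvers \cite{Chaff}. The new ingredient is a fast way of detecting the last of these events.

\subsection{Classes and arcs}
We describe the current graph by a partition of $[n]$ into \emph{classes}, each of which is \emph{live} or \emph{dead}. Initially the classes are singletons and all are live. The vertices of the current graph are the live classes. Two of them are adjacent if some edge of $G$ joins them, and $\deg(A)$ is the degree of $A$ in this graph. The \emph{name} of a class is its least element. There are two operations.
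\begin{itemize}
\item[]$\op{Delete}(A)$ marks the live class $A$ as dead.
\item[]$\op{Merge}(A,B)$ replaces two live classes $A\ne B$ by the live class $A\cup B$.
\end{itemize}
A \emph{run} is a sequence of these operations. It contains at most $n$ deletions and at most $n-1$ merges.

Each edge $\{x,y\}$ of $G$ gives two \emph{arcs}, $(x,y)$ and $(y,x)$. The arc $(x,y)$ has \emph{tail} $x$ and \emph{head} $y$. It is \emph{active} if $x$ and $y$ lie in different live classes. In that case it \emph{leaves} the class of $x$, and its \emph{target} is the class of $y$. Two active arcs are \emph{parallel} if they leave the same class and have the same target. In particular every active arc is parallel to itself.

\medskip
\noindent\textbf{Algorithm} \op{Kernel}:

\smallskip
\noindent\textbf{While} some live class has degree at most 2 do:
\begin{itemize}
\item[] Among the live classes of least degree, let $A$ have the least name.
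\item[]\textbf{If} $\deg(A)=0$: perform $\op{Delete}(A)$.
\item[]\textbf{Else if} $A$ has one neighbor $B$: record an arc from $A$ to $B$, and perform $\op{Delete}(A)$ and $\op{Delete}(B)$.
\item[]\textbf{Else} let $B,C$ be the neighbors of $A$: record an arc from $A$ to each of them, and perform $\op{Delete}(A)$ and $\op{Merge}(B,C)$.
\end{itemize}
\textbf{End While}

\noindent Output the current graph.
\medskip

The rule for choosing $A$ makes the run of \op{Kernel} a function of $G$ alone. We will need this in order to apply Lemma \ref{random} below.

\subsection{Watched pairs and guards}
We count time in \emph{steps}. A step is a RAM instruction or a dictionary operation, that is, the insertion, removal or lookup of an integer key of size $O(n^2)$.

\begin{lem}\label{pairs}
There is a deterministic data structure that maintains a partition of $[n]$, initially into singletons, under the following operations.
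\begin{itemize}
\item[]$\op{Find}(x)$ returns the class of $x$, in $O(1)$ steps.
\item[]$\op{Watch}(x,y)$, for $x,y$ in different classes, creates a watched pair with ends $x,y$ and returns a pointer to it. Several watched pairs may have the same ends.
\item[]$\op{Unwatch}(\pi)$ removes the watched pair $\pi$.
\item[]$\op{Union}(A,B)$ replaces the classes $A\neq B$ by $A\cup B$. It reports and removes every watched pair with one end in $A$ and the other in $B$.
\end{itemize}
If \op{Watch} is called $N$ times, then the initialization and all operations other than \op{Find} take $O((n+N)\log\log n)$ steps in total. If at most $p$ pairs are watched at any time, then the dictionary holds at most $p$ keys and the remaining space is $O(n+p)$.
\end{lem}

The operations are given online, so each may depend on the earlier answers. Examining the smaller class at every union would give $O((n+N)\log n)$.

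The next lemma uses watched pairs to keep track of small degrees. Its data structure starts from an \emph{initial order} of the arcs with tail $x$, for each vertex $x$.

\begin{lem}\label{guards}
For any initial orders and any run given online, one can maintain for every live class $A$ a set of $\min\{3,\deg(A)\}$ active arcs that leave $A$ and have distinct targets. We call these arcs the \emph{guards} of $A$. After each operation the data structure lists the classes whose guards it has recomputed.

Let $g$ be the number of arcs that are guards at some time. Then there are at most $2n+g$ recomputations, and the total number of steps is
\[
O\big(m+(n+g)\log\log n\big).
\]
The dictionary holds at most $3n$ keys and the remaining space is $O(n+m)$.
\end{lem}

Clearly $g\le2m$. Random initial orders give a better bound.

\begin{lem}\label{random}
Fix a run, and choose the initial orders independently and uniformly at random. Then the data structure of Lemma \ref{guards} satisfies
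\[
\E[g]\le 3n\big(1+\ln(1+2m/n)\big).
\]
\end{lem}

\subsection{Proof of Theorem \ref{main}}
Besides Lemmas \ref{guards} and \ref{random} we need the usual reconstruction of a matching, which is proved in Appendix \ref{applift}.

\begin{lem}\label{lift}
From the run of \op{Kernel}, the recorded arcs and a maximum matching of the output, one can compute a maximum matching of $G$ in $O(n+m)$ time.
\end{lem}

\noindent\textbf{Proof of Theorem \ref{main}.}
Choose the initial orders at random, in $O(n+m)$ expected time, and execute \op{Kernel} on the data structure of Lemma \ref{guards}. A live class has degree at most 2 exactly when it has at most two guards. In that case its guards give its neighbors and the arcs to be recorded.

To choose $A$, we keep the classes with at most two guards in a van Emde Boas tree, under the key $n\deg(A)+\mathrm{name}(A)\in[3n]$. Each deletion, merge and recomputation requires $O(1)$ operations on the tree. By Lemma \ref{guards} these take $O((n+g)\log\log n)$ time in total.

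When the loop ends, we label each active arc with the names of the classes of its two ends. We sort the labels by radix sort and remove repetitions. This produces the kernel, together with one edge of $G$ for each of its edges, in $O(n+m)$ time. Altogether the number of steps is
\begin{equation}\label{total}
O\big(m+(n+g)\log\log n\big).
\end{equation}

The run depends only on $G$. Hence Lemma \ref{random} applies and gives $\E[g]=O(n\log(2+m/n))$. Given the initial orders, the sequence of dictionary operations is determined. We implement the dictionary by hashing, with a hash function independent of those orders, so that each operation takes $O(1)$ expected time. Taking expectations in \eqref{total} gives the first bound of the theorem. The statement about matchings is Lemma \ref{lift}.

For the deterministic algorithm, take arbitrary initial orders and use $g\le2m$ in \eqref{total}. Replace hashing by the dictionary of Lemma \ref{trie}.
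\qed

\medskip
The same bounds hold if, whenever no rule applies, we match a random active edge of $G$, delete the classes of its ends and continue. To do this, scan the edges of $G$ once in a random order that is independent of the initial orders, skipping the inactive ones. Conditional on this order the run is again fixed, so Lemma \ref{random} still applies.

\subsection{Proof of Theorem \ref{cover}}
We execute \op{Kernel} as above and keep a second copy of the structure of Lemma \ref{pairs}. In this copy we watch the two ends of every edge of $G$ from the start, and we perform $\op{Union}(B,C)$ for every $\op{Merge}(B,C)$. An edge is watched until its ends are united. Hence this call reports a pair if and only if $B$ and $C$ were adjacent. If it does, we perform $\op{Delete}(B\cup C)$, which has the same effect on the current graph as deleting both $B$ and $C$.

The second copy has $N=p=m$ and takes $O((n+m)\log\log n)$ steps. The remaining work is bounded by \eqref{total} with $g\le2m$. We implement both dictionaries by hashing.
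\qed

\subsection{Overview}
Section \ref{prelim} collects notation and standard tools.

In Section \ref{secpairs} we prove Lemma \ref{pairs}. Classes are ranked by size, with thresholds that roughly square from one rank to the next, and each class is divided into a few large blocks. A class is examined element by element only when its rank rises. When two classes are united and neither rank rises, we try every pair of their blocks in the dictionary. There are so few blocks that this costs $O(n)$ for each rank.

In Section \ref{secguards} we prove Lemmas \ref{guards} and \ref{random}. We keep a list of arcs for each class and remove redundant arcs from its front only. For random initial orders, we show that the $j$th arc of a vertex ever becomes a guard with probability at most $3/j$.

\section{Notation and preliminary results}\label{prelim}
\subsection{Notation}
We write $d(x)$ for the degree of the vertex $x$ in $G$, and reserve $\deg$ for degrees in the current graph. \emph{Time $t$} is the moment at which the first $t$ operations of a run have been completely processed. All lists are doubly linked, so concatenating two lists or removing a given item takes $O(1)$ time.

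For $i\ge0$ we put
\[
s_i=2^{2^i-1},\qquad\text{so that}\qquad s_0=1\quad\text{and}\quad s_{i+1}=2s_i^2 .
\]
The \emph{rank} of a nonempty set $A\subseteq[n]$ is the integer $i$ with $s_i\le|A|<s_{i+1}$. Every rank is at most
\[
\rho=\lfloor\log(1+\log n)\rfloor=O(\log\log n).
\]
Doubly exponential thresholds of this kind are familiar from integer search structures \cite{vEB,AT}.

\subsection{Preliminary results}
\begin{lem}\label{mono}
The following hold along any run.
\begin{itemize}
\item[(i)] An inactive arc never becomes active.
\item[(ii)] If two arcs are parallel at some time, then at every later time they are either parallel or both inactive.
\end{itemize}
\end{lem}
\begin{proof}
Vertices in the same class stay in the same class, and a vertex in a dead class stays in a dead class. This gives (i). For (ii), the two tails stay in a common class and so do the two heads.
\end{proof}

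We use two standard data structures.
\begin{itemize}
\item A van Emde Boas tree \cite{vEB} stores a subset of $[U]$. It supports insertion, deletion and finding the minimum in $O(\log\log U)$ time. It is deterministic and needs $O(U)$ space and initialization time.
\item Hashing with chaining into $p+1$ cells, with a function drawn from a universal family \cite{CW}, implements a dictionary that holds at most $p$ keys in $O(p+1)$ space. For any sequence of operations that is independent of the hash function, each operation takes $O(1)$ expected time.
\end{itemize}
The following well-known deterministic substitute for hashing is proved in Appendix \ref{apptrie}.

\begin{lem}\label{trie}
Fix $\varepsilon>0$. A dictionary that holds $O(n)$ integer keys of size $O(n^2)$ can be implemented deterministically with $O(1)$ time per operation, in $O(n^{1+\varepsilon})$ words of uninitialized memory.
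\end{lem}

\section{Proof of Lemma \ref{pairs}}\label{secpairs}
Each class is partitioned into \emph{blocks}. Initially each singleton class is one block. At most one block will be created in each union, so blocks can be given distinct identifiers in $[2n]$.

Each element points to its block and each block points to its class. Thus \op{Find} takes $O(1)$ steps. Each class stores its size, its name, a list of its elements and a list of its blocks. Each element stores a list of the watched pairs of which it is an end. We maintain two invariants.
\begin{itemize}
\item[(P1)] Every block of a class of rank $i$ has at least $s_i$ elements.
\item[(P2)] Every watched pair whose ends lie in the blocks $P$ and $Q$ belongs to a list called the \emph{bucket} of $\{P,Q\}$. The nonempty buckets are stored in the dictionary, with the two identifiers as the key.
\end{itemize}
By (P1), the number of blocks in a class of rank $i$ is less than
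\begin{equation}\label{few}
s_{i+1}/s_i=2s_i.
\end{equation}

A watched pair keeps pointers to its positions in its bucket and in the lists of its two ends. So \op{Watch} and \op{Unwatch} take $O(1)$ steps. The bounds on the space and on the number of keys are immediate.

To \emph{move} a set $X$ of elements to a block $P$ we do the following. We take every watched pair with an end in $X$ out of its bucket, and we make the elements of $X$ point to $P$. We then go through the pairs that were taken out. Those whose ends now lie in one class are reported and removed, and the others are placed in their new buckets. This costs $O(1)$ steps for each element of $X$ and for each end of a watched pair in $X$.

Consider $\op{Union}(A,B)$, and let $r$ be the rank of $A\cup B$. We say that $A$ \emph{rises} if its rank is less than $r$, and likewise for $B$. There are three cases.

\smallskip
$\bullet$ \textbf{Case 1:} Both classes rise. We create a new block, which is the only block of the class $A\cup B$, and move $A\cup B$ to it. The old blocks are discarded.

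\smallskip
$\bullet$ \textbf{Case 2:} Exactly one class rises, say $A$. We move $A$ to an arbitrary block of $B$ and discard the blocks of $A$. The blocks of $B$ become the blocks of $A\cup B$.

\smallskip
$\bullet$ \textbf{Case 3:} Neither class rises. For every block $P$ of $A$ and every block $Q$ of $B$ we look up the bucket of $\{P,Q\}$, and we report and remove all the pairs in it. We call each such lookup a \emph{probe}. We then make the blocks of both classes point to $A\cup B$. No element changes its block.

\smallskip
In all cases the size, the name and the lists of the class are updated in $O(1)$ further steps. Invariant (P1) is preserved, because the new block in Case 1 has at least $s_r$ elements, and the surviving blocks in Cases 2 and 3 already belonged to a class of rank $r$. Invariant (P2) is preserved by the definition of a move.

Every watched pair between $A$ and $B$ is reported. In Cases 1 and 2 such a pair has an end in the set that is moved. In Case 3 it lies in a probed bucket, by (P2). No other pair is reported.

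\medskip
\noindent\textbf{The cost of moves.} An element is moved only when the rank of its class increases, so it is moved at most $\rho$ times. Each of the $N$ watched pairs is therefore handled in at most $2\rho$ moves. A move pays for the blocks that it empties. The total cost of Cases 1 and 2 is thus $O((n+N)\rho)$.

\medskip
\noindent\textbf{The cost of probes.} The cost of Case 3 is proportional to the number of probes plus the number of reported pairs. At most $N$ pairs are ever reported, so it remains to count the probes.

All blocks of a class are discarded when it rises. Hence the class containing a given block has the same rank throughout the life of that block, and we call this the rank of the block. Fix $i\le\rho$.

When a block of rank $i$ is created, it has at least $s_i$ elements, and the classes of all these elements reach rank $i$ at that moment. This includes the initial blocks, for which $i=0$. An element reaches rank $i$ at most once. So at most $n/s_i$ blocks of rank $i$ are ever created.

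Let $P$ be a block of rank $i$. A probe of $\{P,Q\}$ brings $Q$ into the class of $P$, and $Q$ stays there for as long as $P$ exists. In particular $\{P,Q\}$ is not probed again. By \eqref{few}, the block $P$ takes part in fewer than $2s_i$ probes. Each probe involves two blocks of the same rank, so the number of probes among blocks of rank $i$ is at most
\[
\frac12\cdot\frac{n}{s_i}\cdot 2s_i=n.
\]
Summing over $i$ gives at most $(\rho+1)n$ probes. The total number of steps is $O((n+N)(\rho+1))=O((n+N)\log\log n)$.
\qed

\section{Proofs of Lemmas \ref{guards} and \ref{random}}\label{secguards}
We keep the partition in the structure of Lemma \ref{pairs}, with a flag on each class that says whether it is live. We can then test in $O(1)$ steps whether an arc is active and whether two arcs are parallel.

Each live class $A$ has a list $L(A)$ of arcs with tails in $A$. At the start, $L(\{x\})$ consists of all arcs with tail $x$, in their initial order. Guards are marked. For every two guards of $A$ we watch the pair formed by their heads, and we label this pair with its \emph{owner} $A$. So a class owns at most three pairs. To \emph{release} a class is to unmark its guards and unwatch the pairs that it still owns.

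Guards are recomputed by the following procedure.
\begin{itemize}
\item[]$\op{Clean}(A)$: Release $A$ and scan $L(A)$ from the front. Erase the current arc from $L(A)$ if it is inactive or is parallel to an arc already kept in this scan. Otherwise keep it. Stop when three arcs have been kept or the list ends. Make the kept arcs the guards of $A$, and watch the pairs of their heads.
\end{itemize}
We begin by cleaning every class. The two operations are implemented as follows.
\begin{itemize}
\item[]$\op{Delete}(A)$: Release $A$ and mark it as dead. Using the original adjacency lists of the elements of $A$, go through all arcs with head in $A$. Collect the live classes that have one of these arcs as a guard, and clean each of them once.
\item[]$\op{Merge}(A,B)$: Release $A$ and $B$. Let $L(A\cup B)$ be the concatenation of $L(A)$ and $L(B)$, starting with the class of smaller name. Call $\op{Union}(A,B)$. Clean $A\cup B$, and clean once each class that owned a reported pair.
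\end{itemize}

The next lemma gives both the correctness of the guards and the property on which Lemma \ref{random} rests.

\begin{lem}\label{inv}
At every time, each live class $C$ satisfies the following.
\begin{itemize}
\item[(i)] The guards of $C$ are the first $\min\{3,|L(C)|\}$ arcs of $L(C)$. They are active and have distinct targets.
\item[(ii)] Let $f$ be an active arc that leaves $C$, and let $x$ be its tail. There is an arc $r(f)\in L(C)$ that is parallel to $f$ and precedes, in $L(C)$, every arc of $L(C)$ that has tail $x$ and comes after $f$ in the initial order.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) holds immediately after $\op{Clean}(C)$. Suppose that $C$ is live after an operation and is not cleaned during it. Then neither $C$ nor $L(C)$ has changed. If the operation is $\op{Delete}(A)$, no guard of $C$ has its head in $A$. So the guards remain active and their targets are unchanged. If it is $\op{Merge}(A,B)$, then $C\ne A,B$, so the guards of $C$ remain active. Two of them get the same target only if one had target $A$ and the other had target $B$. Their pair would then have been reported, and $C$ would have been cleaned. This proves (i).

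For (ii), start with $r(f)=f$. By Lemma \ref{mono}, the arc $r(f)$ remains parallel to $f$ for as long as $f$ is active. In particular it is not erased for being inactive. Concatenating lists and erasing other arcs do not change the relative order of two arcs in a list. Finally, suppose that $r(f)$ is erased because it is parallel to an arc $h$ kept earlier in the same scan. Then $h$ is parallel to $f$ and precedes every arc that $r(f)$ preceded, so we redefine $r(f)=h$.
\end{proof}

The arcs $r(f)$ are used only in the analysis and are not stored.

\medskip
\noindent\textbf{Proof of Lemma \ref{guards}.}
If $C$ has three guards then $\deg(C)\ge3$, by Lemma \ref{inv}(i). If it has fewer, then $L(C)$ consists of its guards, and by Lemma \ref{inv}(ii) every neighbor of $C$ is the target of a guard. So $C$ has exactly $\min\{3,\deg(C)\}$ guards.

We next count the calls to \op{Clean}. There are $n$ initial calls, and at most $n-1$ calls on classes that have just been formed by a merge. Any other call $\op{Clean}(C)$ is made because a guard of $C$ has become inactive or two guards of $C$ have become parallel. The old guards are at the front of $L(C)$ and there are at most three of them, so the scan examines them all. It therefore erases at least one of them. An arc is erased at most once, so there are at most $g$ calls of this kind. In total \op{Clean} is called at most $2n+g$ times.

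It follows that \op{Watch} is called at most $3(2n+g)$ times, and at most $3n$ pairs are watched at any time. By Lemma \ref{pairs}, the watched pairs cost $O((n+g)\log\log n)$ steps. Apart from this, a call to \op{Clean} takes $O(1)$ steps plus $O(1)$ for each erased arc, and at most $2m$ arcs are erased. Each vertex lies in a deleted class at most once, so the scans of adjacency lists in \op{Delete} take $O(n+m)$ steps altogether. The remaining work is $O(1)$ for each operation and for each reported pair. This proves the time bound. The lists of arcs take $O(n+m)$ space.
\qed

\medskip
\noindent\textbf{Proof of Lemma \ref{random}.}
We use backwards analysis \cite{Sei}. Since the run is fixed, whether an arc is active at a given time, and what its target is, do not depend on the initial orders.

Fix a vertex $x$ and a set $S$ of arcs with tail $x$. Let $c_t(S)$ be the number of distinct targets, at time $t$, of the active arcs of $S$. Call an arc $e\in S$ \emph{alone in $S$ at time $t$} if it is active at that time and no other arc of $S$ is parallel to it. By Lemma \ref{mono},
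\begin{equation}\label{alone}
\text{an arc that is alone in $S$ at time $t$ is alone in $S$ at all earlier times.}
\end{equation}
Let $t(S)$ be the first time $t$ with $c_t(S)\le3$, and let $Z(S)$ be the set of arcs that are alone in $S$ at time $t(S)$. If there is no such time, put $Z(S)=\emptyset$. The arcs of $Z(S)$ have distinct targets at time $t(S)$, so
\begin{equation}\label{three}
|Z(S)|\le3.
\end{equation}
The set $Z(S)$ depends only on $S$ and the run.

Let $e_1,\dots,e_{d(x)}$ be the initial order at $x$, and put $S_j=\{e_1,\dots,e_j\}$.

\medskip
\noindent\textbf{Claim.} If $e_j$ is a guard at some time, then $e_j\in Z(S_j)$.

\medskip
Suppose that $e_j$ is a guard of the class $C$ at time $t$. Let $f\in S_j\setminus\{e_j\}$ be active at time $t$. By Lemma \ref{inv}(ii), the arc $r(f)$ is parallel to $f$ and precedes $e_j$ in $L(C)$. By Lemma \ref{inv}(i), $r(f)$ is then a guard of $C$ whose target differs from that of $e_j$. Hence $e_j$ is alone in $S_j$ at time $t$. Moreover every active arc of $S_j$ has the same target as some guard of $C$, so $c_t(S_j)\le3$. Thus $t(S_j)\le t$, and \eqref{alone} gives $e_j\in Z(S_j)$. This proves the claim.

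\medskip
Conditional on the set $S_j$, the arc $e_j$ is uniformly distributed in $S_j$. By the claim and \eqref{three},
\[
\pr(e_j\text{ is a guard at some time})\le\frac3j .
\]
Summing over $j$ and $x$, and using the concavity of the logarithm, we get
\[
\E[g]\le\sum_{x\in[n]}\sum_{j=1}^{d(x)}\frac3j
\le3\sum_{x\in[n]}\big(1+\ln(1+d(x))\big)
\le3n\big(1+\ln(1+2m/n)\big).
\]
\qed

\section{Conclusion}
We have shown that the Karp--Sipser rules can be applied exhaustively in linear expected time when the average degree is at least $\log\log n\cdot\log\log\log n$, and in $O(n+m\log\log n)$ expected time on every graph. The gain comes from the fact that the rules only need to know which vertices have at most two neighbors. This can be decided by watching pairs, without finding the common neighbors of merged vertices. Keeping $c+1$ guards in place of three gives the same bounds for maintaining the vertices of degree at most $c$, for any constant $c$.

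It remains open whether linear time is possible for all graphs, and in particular when $m=O(n)$. It would be enough to replace the bound of Lemma \ref{pairs} by $O(n+N)$, since with $g\le 2m$ the van Emde Boas tree can be replaced by a queue. We do not know whether such a bound is possible.

\appendix
\section{Proof of Lemma \ref{lift}}\label{applift}
Let $H$ and $H'$ be the current graphs before and after one iteration of \op{Kernel}, in which the class $A$ is chosen. If $\deg(A)=0$ then $\nu(H')=\nu(H)$. Otherwise some maximum matching of $H$ covers $A$, because an uncovered $A$ could take over any of its neighbors. Suppose that this matching contains the edge $AB$. Its other edges avoid $A$ and $B$, so they form a matching of $H'$. Hence $\nu(H')\ge\nu(H)-1$. It therefore suffices to undo the iterations in reverse order, adding one edge for each iteration with $\deg(A)\in\{1,2\}$.

We represent a matching of the current graph by a set $M$ of edges of $G$ whose arcs are active, with at most one end of an edge of $M$ in each class. Each live class stores this end, if it has one. The given matching of the kernel is put in this form in $O(n+m)$ time, using the edge of $G$ stored for each edge of the kernel. By Lemma \ref{mono}(i), the edges of $M$ remain active when an iteration is undone.

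The classes formed during the run are the nodes of a forest whose leaves are the vertices of $G$. We number the leaves in depth-first order, so that every class becomes an interval. After this $O(n)$ preprocessing we can test in $O(1)$ time whether a vertex lies in a given class.

To undo an iteration with $\deg(A)=0$, we restore $A$. If $\deg(A)=1$, we restore $A$ and $B$ and add the recorded edge to $M$. If $\deg(A)=2$, then $B\cup C$ contains at most one end of an edge of $M$. We test which of $B,C$ contains it and store it there. At least one of $B,C$ contains no end, and we add to $M$ the recorded edge from $A$ to such a class. In each case we update the stored ends in $O(1)$ time. When all iterations have been undone the classes are singletons, and $M$ is a maximum matching of $G$.
\qed

\section{Proof of Lemma \ref{trie}}\label{apptrie}
We may assume $\varepsilon\le1$. Write the keys in base $b=\lceil n^\varepsilon\rceil$. Each has $O(1/\varepsilon)$ digits. Store them in a trie in which every node has an array of $b$ child pointers and a count of its children. A node that loses its last child is put on a free list for reuse. At most $O(n/\varepsilon)$ nodes are in use at any time, so $O(n^{1+\varepsilon})$ words suffice. An operation visits $O(1/\varepsilon)$ nodes. Each array can be treated as initially empty without writing to all its cells, at $O(1)$ cost per access and a constant factor in space \cite[Exercise 2.12]{AHU}.
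\qed

\end{document}
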